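\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Generating Functional Identity for\\ Generalized Indian Buffet Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of James's theorem on the posterior and marginal distributions of generalized Indian buffet processes. We compute the joint generating functional of the prior and the data, and make two substitutions in it. The first gives the marginal distribution and the second gives the posterior. From point process theory we need only the generating functional of a Poisson random measure and the fact that generating functionals determine laws. There is no likelihood, Palm formula, marking or thinning theorem, functional derivative, or induction on the sample size. The same few lines cover discrete, continuous and vector valued scores, inhomogeneous priors, and samples with infinitely many features.
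\end{abstract}

\section{Introduction}

Our aim is a proof, as short as we can make it, of the posterior theorem for generalized Indian buffet processes (IBP) due to James \cite[Theorem 2.1]{James2014}; see also the published version \cite{James2017}. The theorem says that after $M$ observations the unseen features still form a Poisson random measure, with a reduced intensity, and that the seen features have independent weights given by a one-dimensional Bayes rule. It also gives the marginal distribution of the sample.

There are three established routes to results of this kind. James writes the likelihood as an infinite product, and then applies an exponential change of measure and a moment measure disintegration from \cite{James2005}. Palm calculus is also the method of Beraha, Camerlenghi and Ghilotti \cite{BCG}, who treat Bernoulli scores under general point process priors. The second route, and the shortest earlier one known to us, is that of Broderick, Wilson and Jordan \cite[Section 3]{BWJ}. They mark the Poisson process with the scores, thin it once for each value of the score, and normalize the finite pieces. Fixed atoms are carried along so that the update can be repeated for each observation. Their argument is given for integer scores, homogeneous priors and finitely many observed features. The third route comes from multi-target tracking \cite{Mahler,SVBZ,PT}, where the posterior is obtained by differentiating a joint generating functional once for each observed point.

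We start from that joint functional but do not differentiate it. It is a function $L(u,v)$ of a test function $u$ for the prior and a test function $v$ for the data, and it satisfies
\[
L(u,v)=c(u)\,L(1,\bar u v)
\]
for an explicit constant $c(u)$ and an explicit average $\bar u$ of $u$. A test on the prior has thus been converted into a test on the data alone. That conversion is the posterior distribution.

\subsection{The IBP and its generalizations}\label{model}

The IBP was introduced by Griffiths and Ghahramani (see \cite{GG}), and Thibaux and Jordan \cite{TJ} represented it by Bernoulli scores attached to the atoms of a beta process. The general model of \cite{James2014} is as follows.

Let $B_0$ be a diffuse probability measure on a Polish space $\Omega$ of features, let $\rho(s|\omega)$ be a L\'evy density on $(0,\infty)$, and put $\nu(ds,d\omega)=\rho(s|\omega)\,ds\,B_0(d\omega)$. Let $N=\sum_k\delta_{\tau_k,\tom_k}$ be a Poisson random measure with the $\sigma$-finite intensity $\nu$, written $\mathrm{PRM}(\nu)$. It may have finitely or infinitely many points. Given these points, the scores $A_{i,k}\in\mathbb{R}^d$ are independent with laws $G_A(\cdot|\tau_k)$, where $G_A$ is any probability kernel. Set
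\begin{equation}\label{pair}
\mu=\sum_k\tau_k\delta_{\tom_k},\qquad Z_i=\sum_kA_{i,k}\delta_{\tom_k},\quad i=1,\ldots,M.
\end{equation}
We call $\mu$ a $\mathrm{CRM}(\nu)$, and denote the marginal law of $Z_i$ by $\mathrm{IBP}(A,\nu)$. It is understood that the $Z_i$ are measures: almost surely their series converge absolutely on each set of some fixed countable Borel partition of $\Omega$. This is automatic when only finitely many scores are nonzero. Finally, put $\pi_A(s)=1-G_A(\{0\}|s)$ and
\[
\rho_M(s|\omega)=[1-\pi_A(s)]^M\rho(s|\omega),\qquad
\nu_M(ds,d\omega)=\rho_M(s|\omega)\,ds\,B_0(d\omega).
\]

\subsection{The data as a point process}

The $k$th column $\bA_k=(A_{1,k},\ldots,A_{M,k})$ of the score matrix has conditional law $G_M(\cdot|\tau_k)$, where $G_M(d\ba|s)=\prod_{i=1}^MG_A(da_i|s)$. Since $B_0$ is diffuse, the labels $\tom_k$ are almost surely distinct. To observe $Z_1,\ldots,Z_M$ is therefore to observe the nonzero columns with their labels, that is, the point process
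\begin{equation}\label{data}
Y=\sum_{k:\,\bA_k\neq\bzero}\delta_{\tom_k,\bA_k}=\sum_{\ell=1}^K\delta_{y_\ell},\qquad y_\ell=(\omega_\ell,\ba_\ell),
\end{equation}
on $\cY=\Omega\times(\mathbb{R}^{dM}\setminus\{\bzero\})$. Here $K\le\infty$, and the $y_\ell$ are listed in any order determined by $Y$. The routine check of measurability is in Remark~\ref{meas}.

\subsection{Outline}

Section~\ref{basic} collects the ingredients. The proof occupies Sections~\ref{jointsec} and~\ref{readoff}, and its conclusions are stated as Theorem~\ref{main}. Examples follow. Section~\ref{multi} records the multivariate version, and Section~\ref{origins} says which steps are borrowed.

\section{Generating Functional Schematic}

\subsection{Basic ingredients}\label{basic}

\subsubsection{Generating functionals}

A \emph{test function} is a measurable function with values in $(0,1]$. For a point process $\xi=\sum_k\delta_{x_k}$ write $u^\xi=\prod_ku(x_k)$, and for a measure $\lambda$ write $\lambda(f)=\int f\,d\lambda$. We use two textbook facts, stated with $u=e^{-f}$ in \cite[Theorem 3.9 and Proposition 2.10]{LP}.
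\begin{enumerate}
\item[(F1)] If $\lambda$ is $\sigma$-finite and $\xi$ is $\mathrm{PRM}(\lambda)$, then $\E[u^\xi]=e^{-\lambda(1-u)}$ for every test function $u$.
\item[(F2)] The numbers $\E[u^\xi]$, as $u$ ranges over test functions, determine the law of a point process $\xi$.
\end{enumerate}
A pair $(\xi,\eta)$ of point processes is one point process on the disjoint union of their spaces. So, by (F2), the numbers $\E[u^\xi v^\eta]$ determine its law.

\subsubsection{Bayes rule for one feature}

Consider the measure $\indic_{\{\ba\ne\bzero\}}G_M(d\ba|s)\nu(ds,d\omega)$ in the variables $s$ and $y=(\omega,\ba)$. Let $Q_M$ be its $y$-marginal. Its total mass is
\[
\Psi_M=\int\bigl(1-[1-\pi_A(s)]^M\bigr)\,\nu(ds,d\omega).
\]
Let $P_M(ds|y)$ be the conditional distribution of $s$ given $y$, so that
\begin{equation}\label{bayes}
\indic_{\{\ba\ne\bzero\}}\,G_M(d\ba|s)\,\nu(ds,d\omega)=P_M(ds|y)\,Q_M(dy).
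\end{equation}
In the usual case $\Psi_M<\infty$ the left side is a multiple of a probability measure, and $P_M$ is the ordinary conditional distribution of one real random variable. Remark~\ref{infinite} shows that $P_M$ also exists when $\Psi_M=\infty$. If $G_A(\cdot|s)$ has a jointly measurable density $g(\cdot|s)$ with respect to some $\sigma$-finite measure, then for $Q_M$-almost every $y$,
\begin{equation}\label{density}
P_M(ds|y)\propto\rho(s|\omega)\prod_{i=1}^Mg(a_i|s)\,ds .
\end{equation}
No density is needed below.

\subsection{The joint functional}\label{jointsec}

Let $u$ be a test function on $(0,\infty)\times\Omega$ and $v$ a test function on $\cY$, extended by $v(\omega,\bzero)=1$. Define two more test functions by
\[
w(s,\omega)=u(s,\omega)\int v(\omega,\ba)\,G_M(d\ba|s),\qquad
\bar u(y)=\int u(s,\omega)\,P_M(ds|y).
\]
Given the points of $N$, the factors of $u^Nv^Y=\prod_ku(\tau_k,\tom_k)\,v(\tom_k,\bA_k)$ are independent, lie in $(0,1]$, and have means $w(\tau_k,\tom_k)$. Hence, by (F1),
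\[
\E[u^Nv^Y]=\E[w^N]
=\exp\Bigl\{-\iint\bigl[1-u(s,\omega)v(\omega,\ba)\bigr]\,G_M(d\ba|s)\,\nu(ds,d\omega)\Bigr\}.
\]
The integrand is nonnegative. The set $\{\ba=\bzero\}$ contributes $\nu_M(1-u)$ to the integral, and by \eqref{bayes} its complement contributes $Q_M(1-\bar uv)$. Thus
\begin{equation}\label{joint}
\E[u^Nv^Y]=e^{-\nu_M(1-u)}\,e^{-Q_M(1-\bar uv)}.
\end{equation}

\subsection{Reading off the marginal and the posterior}\label{readoff}

First put $u=1$ in \eqref{joint}. This gives
\begin{equation}\label{marg}
\E[v^Y]=e^{-Q_M(1-v)},
\end{equation}
so $Y$ is $\mathrm{PRM}(Q_M)$. Next put the test function $\bar uv$ in place of $v$ in \eqref{marg}. The result is the last factor in \eqref{joint}, and so
\begin{equation}\label{key}
\E[u^Nv^Y]=\E\bigl[e^{-\nu_M(1-u)}\,\bar u^Y\,v^Y\bigr].
\end{equation}
Given $Y$, draw $N_M\sim\mathrm{PRM}(\nu_M)$ and $J_\ell\sim P_M(\cdot|y_\ell)$, all independently, and set $N'=N_M+\sum_\ell\delta_{J_\ell,\omega_\ell}$. By independence and (F1),
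\[
\E[u^{N'}\mid Y]=e^{-\nu_M(1-u)}\prod_\ell\bar u(y_\ell)=e^{-\nu_M(1-u)}\,\bar u^Y .
\]
So \eqref{key} says that $\E[u^Nv^Y]=\E[u^{N'}v^Y]$, and (F2) gives
\begin{equation}\label{equal}
(N,Y)\overset{d}{=}(N',Y).
\end{equation}

\subsection{The general posterior theorem}

What has been shown is James's theorem.

\begin{thm}[{\cite[Theorem 2.1]{James2014}}]\label{main}
Let $N$, $\mu$ and $Z_1,\ldots,Z_M$ be as in Section~\ref{model}, with observed features and columns $y_\ell=(\omega_\ell,\ba_\ell)$ as in \eqref{data}.
\begin{enumerate}
\item[(i)] Given $Z_1,\ldots,Z_M$, the random measure $N$ is distributed as
\[
N_M+\sum_{\ell=1}^K\delta_{J_\ell,\omega_\ell},
\]
where $N_M$ is $\mathrm{PRM}(\nu_M)$, each $J_\ell$ has law $P_M(\cdot|y_\ell)$, and all of these are independent.
\item[(ii)] Given $Z_1,\ldots,Z_M$, the random measure $\mu$ is distributed as
\[
\mu_M+\sum_{\ell=1}^KJ_\ell\delta_{\omega_\ell},
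\]
where $\mu_M$ is $\mathrm{CRM}(\nu_M)$ and is independent of $(J_\ell)$.
\item[(iii)] Marginally, the $y_\ell$ are the points of a $\mathrm{PRM}(Q_M)$. If $\Psi_M=\infty$, then $K=\infty$ almost surely. If $\Psi_M<\infty$, then the law of the sample, as a measure on unordered sets $\{y_1,\ldots,y_K\}$, is
\begin{equation}\label{margZ}
\mathbb{P}(Z_1,\ldots,Z_M)=e^{-\Psi_M}\prod_{\ell=1}^K
\Bigl[\int_0^\infty\rho(s|\omega_\ell)\prod_{i=1}^MG_A(da_{i,\ell}|s)\,ds\Bigr]B_0(d\omega_\ell).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is \eqref{equal}. Part (ii) is its image under the additive map $N\mapsto\int s\,N(ds,\cdot)$. The first two sentences of (iii) follow from \eqref{marg}. If $\Psi_M<\infty$, expand the exponential in \eqref{marg}:
\[
\E[v^Y]=\sum_{n\ge0}\frac{e^{-\Psi_M}}{n!}\int_{\cY^n}\prod_{\ell=1}^nv(y_\ell)\,Q_M(dy_\ell).
\]
By (F2), $Y$ is distributed as the set of entries of a random list with law $e^{-\Psi_M}Q_M^{\otimes n}/n!$ on $\bigcup_n\cY^n$. Forgetting the order of the list removes the $n!$ and gives \eqref{margZ}.
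\end{proof}

The prediction rule \cite[Proposition 2.1]{James2014} follows as it does there.

\begin{prop}
Given $Z_1,\ldots,Z_M$, a further observation $Z_{M+1}$ is distributed as $\tilde Z_{M+1}+\sum_{\ell=1}^KA_\ell\delta_{\omega_\ell}$. Here $\tilde Z_{M+1}$ is $\mathrm{IBP}(A,\nu_M)$, each $A_\ell$ has law $\int G_A(\cdot|s)P_M(ds|y_\ell)$, and all of these are independent.
\end{prop}

\begin{proof}
Given $N$ and $Y$, the new observation assigns an independent score to each point of $N$. Apply this to the two terms in Theorem~\ref{main}(i).
\end{proof}

\begin{rem}[Agreement of notation]
The formulas of \cite{James2014} are written with the factors
\[
h_{i,\ell}(s)=\Bigl[\frac{G_A(da_{i,\ell}|s)}{1-\pi_A(s)}\Bigr]^{\indic_{\{a_{i,\ell}\ne0\}}},
\quad\text{for which}\quad
[1-\pi_A(s)]^M\prod_{i=1}^Mh_{i,\ell}(s)=G_M(d\ba_\ell|s).
\]
So the jump law (2.11) of that paper is $P_M(\cdot|y_\ell)$, its $\Psi(f_M)$ is $\Psi_M$, and its marginal (2.12) is \eqref{margZ}. Since we never divide by $1-\pi_A$, the scores need not have an atom at zero.
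\end{rem}

\begin{rem}[Existence of $P_M$ when $\Psi_M=\infty$]\label{infinite}
For $u=1$ the calculation in Section~\ref{jointsec} uses only the definition of $Q_M$, so \eqref{marg} is available before $P_M$ is constructed. Let $C$ be a set of the partition in Section~\ref{model}, and take $v(\omega,\ba)=\exp\{-|\ba|\indic_C(\omega)\}$. Absolute convergence on $C$ says that $v^Y>0$ almost surely, so $Q_M(1-v)<\infty$. As $1-v>0$ on the part of $\cY$ over $C$, the measure $Q_M$ is $\sigma$-finite. Partition $\cY$ into sets of finite measure and construct $P_M$ on each.
\end{rem}

\begin{rem}[Measurability and labels]\label{meas}
The vector measure $\bZ=(Z_1,\ldots,Z_M)$ is a measurable function of $Y$, because $\bZ(B)=\int\indic_B(\omega)\,\ba\,Y(d\omega,d\ba)$. For the converse, work on a set $C$ as above and take nested finite Borel partitions of $C$ that separate points. The mass $\bZ\{\omega\}$ is the limit of the masses of the cells containing $\omega$, so it is jointly measurable in $(\bZ,\omega)$. For Borel $D\subset C\times\{|\ba|>\varepsilon\}$, distinctness of the labels gives
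\[
Y(D)=\int_C\indic_D(\omega,\bZ\{\omega\})\,\frac{\bZ\{\omega\}}{|\bZ\{\omega\}|^2}\cdot\bZ(d\omega).
\]
Hence $Y$ and $\bZ$ generate the same $\sigma$-field, up to null sets. Distinct labels are part of the model in \cite[Section 1.1]{James2014}. If $B_0$ has atoms, then \eqref{marg} and \eqref{equal} remain true, but $\bZ$ adds up columns that share a label, and one must condition on $Y$ itself.
\end{rem}

\subsection{Details for some choices of score}

Write $c_\ell=\sum_{i=1}^Ma_{i,\ell}$. For the three count models of \cite{James2014}, formula \eqref{density} gives the following, where $\rho$ is supported on $(0,1)$ in the first and last rows.
\[
\begin{array}{lll}
G_A(\cdot|s)&\rho_M/\rho&\text{density of $J_\ell$, up to a constant}\\[2pt]\hline\\[-9pt]
\mathrm{Bernoulli}(s)&(1-s)^M&s^{c_\ell}(1-s)^{M-c_\ell}\rho(s|\omega_\ell)\\[2pt]
\mathrm{Poisson}(bs)&e^{-bMs}&s^{c_\ell}e^{-bMs}\rho(s|\omega_\ell)\\[2pt]
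\mathrm{NB}(r,s)&(1-s)^{rM}&s^{c_\ell}(1-s)^{rM}\rho(s|\omega_\ell)
\end{array}
\]

For an example with continuous scores and infinitely many features, take the stable density $\rho(s)=\alpha s^{-\alpha-1}/\Gamma(1-\alpha)$ with $0<\alpha<1$. Fix $0<p<1$, and let a score be exponential with mean $s$ with probability $p$, and zero otherwise. The $Z_i$ are finite measures, since $\E[Z_i(\Omega)|N]=p\,\mu(\Omega)<\infty$. However, $\Psi_M=\infty$, so a joint density containing the factor $e^{-\Psi_M}$ is of no use. Theorem~\ref{main} still applies. It gives $\rho_M=(1-p)^M\rho$, and $J_\ell$ has density proportional to $s^{-n_\ell-\alpha-1}e^{-c_\ell/s}$, where $n_\ell$ is the number of nonzero entries of $\ba_\ell$. That is, the $c_\ell/J_\ell$ are independent $\mathrm{Gamma}(n_\ell+\alpha,1)$ variables.

\section{Multivariate Priors and General Scores}\label{multi}

The proof did not use that $s$ is a number, that $\nu$ has a density, or that $G_M$ is a product. It therefore also gives the multivariate posteriors of \cite[Section 5]{James2014}, and it allows dependent or differently distributed rows.

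\begin{prop}
Let $S$ be a Polish space, and let $N$ be $\mathrm{PRM}(\nu)$ for a $\sigma$-finite measure $\nu$ on $S\times\Omega$. Give its points conditionally independent columns in $\mathbb{R}^n$, drawn from any probability kernel $G(d\ba|s,\omega)$, and define $Y$ by \eqref{data}. Suppose that the $y$-marginal $Q$ of $\indic_{\{\ba\ne\bzero\}}G(d\ba|s,\omega)\nu(ds,d\omega)$ is $\sigma$-finite, and factor this measure as $P(ds|y)Q(dy)$. Then $Y$ is $\mathrm{PRM}(Q)$. Given $Y$, the process $N$ is distributed as $N_0+\sum_\ell\delta_{J_\ell,\omega_\ell}$, where $N_0$ is Poisson with intensity $G(\{\bzero\}|s,\omega)\nu(ds,d\omega)$, each $J_\ell$ has law $P(\cdot|y_\ell)$, and all of these are independent.
\end{prop}

\begin{proof}
Regular conditional distributions exist on Polish spaces, so $P$ can be constructed on each set of a countable partition into sets of finite $Q$-measure. Sections~\ref{jointsec} and~\ref{readoff} now apply word for word, with $G$, $Q$, $P$ and $G(\{\bzero\}|\cdot)\nu$ in place of $G_M$, $Q_M$, $P_M$ and $\nu_M$.
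\end{proof}

\begin{rem}
The hypothesis on $Q$ is exactly what is needed for the jump laws to exist. Indeed, the measure being factored is $\sigma$-finite, so it integrates some strictly positive function $f(s,y)$. If it equals $P(ds|y)Q(dy)$ for a probability kernel $P$, then $Q$ integrates the strictly positive function $\int f(s,y)P(ds|y)$, and so is $\sigma$-finite.
\end{rem}

\section{Origins and scope of the argument}\label{origins}

Theorem~\ref{main} is James's, and its ingredients are old. The step $\E[u^Nv^Y]=\E[w^N]$ is the usual calculation behind the marking theorem \cite[Section 5.2]{Kingman}. The joint functional of a hidden and an observed point process is standard in tracking \cite{Mahler,PT}. The separation of zero from nonzero scores underlies the proof in \cite{BWJ}. Reversing the kernel of a single point, as in \eqref{bayes}, in order to condition a Poisson process is the idea of Caron, Del Moral, Doucet and Pace \cite{CDDP}, who also avoid functional derivatives.

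What this note adds is the shortcut from \eqref{joint} to \eqref{key}: the joint functional is evaluated by means of its own special case $u=1$. For comparison, the arguments of \cite{BWJ,CDDP} can be combined to reach the present generality. One marks $N$ with whole columns, splits the marked process into two independent restrictions, and projects the observed part to obtain $Y$. One then marks $Y$ with the reversed kernel and matches intensities. This calls on the restriction and mapping theorems and twice on the marking theorem. Here a single calculation, of the size of the proof of the marking theorem, replaces all of these steps.

The shortcut does depend on the Poisson form of (F1), which turns the sum of the contributions from $\{\ba=\bzero\}$ and $\{\ba\ne\bzero\}$ into the product in \eqref{joint}. For other point process priors the unseen features may depend on the data, and the more general theory of \cite{BCG} is appropriate.

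\end{document}
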